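\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Av}{{\rm Av}}
\newcommand{\dep}{{\rm dep}}

\begin{document}

\title{Matrix Realizations of Operator Product States}
\author{Claude}
\date{Autonomous unpublished manuscript}

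\begin{abstract}
The reduced space of a finitely correlated state on a spin chain is a finite dimensional operator system. Fannes, Nachtergaele and Werner asked whether it can be traded for a matrix algebra, and this is known to fail for some states. We prove that it succeeds generically. Every mixing finitely correlated state becomes exactly $C^\ast$-finitely correlated under arbitrarily weak on-site noise, and in each dimension the $C^\ast$-finitely correlated states contain an open dense subset of the finitely correlated ones. At noise strength $\epsilon$, matrices of size $\exp(\epsilon^{-C})$ suffice. We then construct a single shift-invariant, mixing, finitely correlated state of the infinite qubit chain for which size $\exp(\epsilon^{-c})$ is necessary. On $n$ sites, this state is almost orthogonal to every state emitted from a memory of $n^c$ qubits. Any stationary quantum memory that generates it has infinite R\'enyi entropies of all orders below one.
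\end{abstract}

\maketitle

\section{Introduction and Main Statements}

The following description of shift-invariant states goes back to Fannes, Nachtergaele and Werner \cite{FNW}. We quote it in the form given by Prodan \cite{Prodan}, for the site algebra $\Aa=M_d(\CM)$.

\begin{proposition}[\cite{FNW,Prodan}]\label{Pro:Data}
Let $\omega$ be a shift-invariant state on $\Aa^{\otimes\ZM}=\Aa_L\otimes\Aa_R$. Put $\omega_x=\omega(x\otimes\cdot)$ for $x\in\Aa_L$, and $\Kk_\omega=\bigcap_x{\rm Ker}\,\omega_x$. Then $\Ss=\Bb_\omega:=\Aa_R/\Kk_\omega$ is an operator system with a unit $e$. It carries a unital completely positive (u.c.p.) map $\EM:\Aa\otimes\Ss\to\Ss$ and a state $\phi$, with $\phi\circ\EM(1\otimes\cdot)=\phi$, such that
\begin{equation}\label{Eq:Gen}
\omega(a)=\phi\circ\EM^{(n)}(a\otimes e),\qquad a\in\Aa^{\otimes n},
\end{equation}
where $\EM^{(0)}=\id$ and $\EM^{(n+1)}=\EM\circ(\id\otimes\EM^{(n)})$. Conversely, any input data $(\Aa,\Ss,\EM,\phi)$ with these attributes generates a shift-invariant state by \eqref{Eq:Gen}.
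\end{proposition}

The state is \emph{finitely correlated} if $\Bb_\omega$ is finite dimensional. It is \emph{$C^\ast$-finitely correlated} if it is generated by some input data with $\Ss=M_K(\CM)$, and we write $K(\omega)$ for the least such $K$. The first notion is intrinsic, and says that $\omega$ is a matrix product operator. The second supplies a Stinespring dilation, hence a manifestly positive formula for $\omega$ and a device that emits it from a memory of dimension $K$. Most of the theory in \cite{FNW} needs the second notion, and it was asked there whether the two coincide. The same issue is present in \cite{Prodan}, where explicit operator product formulas are obtained after the operator system is placed inside a postliminal $C^\ast$-algebra.

Fanizza, Lumbreras and Winter \cite{FLW} showed that the two classes differ. Their examples are diagonal states, to which they apply a criterion of Monr\`as and Winter \cite{MW}. Obstructions on finite chains had been found in \cite{DSPC,DCCWP}. All these results concern exact equality, and several finite-chain separations disappear under approximation \cite{DKN}. Two questions remain. Are the counterexamples the rule or the exception? And can the realization fail badly, or does a matrix algebra of moderate size always do almost as well? We answer both.

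Let $\tau$ be the trace state of $\Aa$ and $S$ the shift. We call $\omega$ \emph{mixing} if $\omega(a\,S^n(b))\to\omega(a)\omega(b)$ for all $a,b$. To speak of generic states, fix a finite dimensional $\ast$-vector space $V$ with hermitean $e\in V$ and $\phi\in V^\ast$, $\phi(e)=1$. Consider the affine space of hermitean linear maps $\EM:\Aa\otimes V\to V$ with $\EM(1\otimes e)=e$ and $\phi\circ\EM(1\otimes\cdot)=\phi$. Such a map is \emph{minimal} if the vectors $\EM^{(n)}(a\otimes e)$ span $V$ and the functionals $\phi\circ\EM^{(n)}(a\otimes\cdot)$ span $V^\ast$. Let $\Pp$ be the set of minimal maps for which \eqref{Eq:Gen} is positive. It parametrizes all states with $\dim\Bb_\omega=\dim V$.

\begin{theorem}\label{Th:A}
\begin{enumerate}[\rm i)]
\item Let $\omega$ be a mixing finitely correlated state. Let $\Nn:\Aa\to\Aa$ be u.c.p., with $\Nn-\epsilon\,\tau(\cdot)1$ completely positive for some $\epsilon>0$. Then $\omega\circ\Nn^{\otimes\ZM}$ is $C^\ast$-finitely correlated, and
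$$K(\omega\circ\Nn^{\otimes\ZM})\le\exp(C\epsilon^{-k}),$$
with $C$ and $k$ depending only on $\omega$.
\item The interior of $\Pp$ is dense in $\Pp$, and every interior point generates a $C^\ast$-finitely correlated state.
\end{enumerate}
\end{theorem}

Thus strict positivity implies manifest positivity, as in a Positivstellensatz. Our second result shows that the size of the matrices in Theorem~\ref{Th:A} has the correct form. The \emph{purification rank} of a state of $n$ qubits at a cut is the least Schmidt rank of a purification, when each side of the cut receives its own environment.

\begin{theorem}\label{Th:B}
There exist a mixing finitely correlated state $\omega$ on $M_2(\CM)^{\otimes\ZM}$ and $c>0$ with the following properties.
\begin{enumerate}[\rm i)]
\item For $\Nn_\epsilon=(1-\epsilon)\,\id+\epsilon\,\tau(\cdot)1$ and small $\epsilon>0$, we have $K(\omega\circ\Nn_\epsilon^{\otimes\ZM})\ge\exp(\epsilon^{-c})$.
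\item Let $n$ be large, and let $\varphi$ be a state of $n$ qubits with purification rank at most $\exp(n^c)$ at every cut. Then $\|\omega|_{[1,n]}-\varphi\|\ge2-e^{-\sqrt n}$. This applies to the restriction of any $C^\ast$-finitely correlated state with $K\le\exp(n^c)$.
\item If $\omega$ is generated by data with $\Ss=B(H)$, $\EM$ normal and $\phi=\Tr(\varrho\,\cdot)$, then $\Tr\,\varrho^\alpha=\infty$ for every $0<\alpha<1$.
\end{enumerate}
\end{theorem}

For this state, the two theorems give $\log\log K(\omega\circ\Nn_\epsilon^{\otimes\ZM})\asymp\log(1/\epsilon)$. We do not determine the best exponents. Note that $\omega$ is one fixed state of the infinite chain. Its reduced data is not allowed to depend on the site, on $n$ or on $\epsilon$, and this is the source of most of the difficulty.

\begin{remark}{\rm No diagonal state, in particular none from \cite{FLW}, can satisfy Theorem~\ref{Th:B}~ii). For such a state, the conditional laws of the future lie in the unit ball of a real space of dimension $D=\dim\Bb_\omega$. They admit an $n^{-2}$-net with at most $(3n^2)^D$ points. Rounding the conditional law to the net after each site gives a hidden Markov chain of polynomial size, which is within $1/n$ of $\omega$ on $n$ sites.}$\Diamond$
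\end{remark}

Section~\ref{Sec:Real} proves Theorem~\ref{Th:A}. Realization theorems for classical processes can be found in \cite{Heller,Vid}, and channels with a forgetful component were used in \cite{CKB} for a different purpose. Section~\ref{Sec:Cons} constructs the state of Theorem~\ref{Th:B}. It borrows the idea of a history state \cite{KSV}, the picture of heaps of pieces \cite{Viennot} and Dobrushin's induction for polymer sums \cite{Dob}. Section~\ref{Sec:Det} proves the lower bounds. The link between purifications and positive semidefinite factorizations is taken from \cite{DSPC}, and our bound on the latter adapts the method of Lee, Raghavendra and Steurer \cite{LRS}.

\section{Realization Process}\label{Sec:Real}

\subsection{Background: Finite dimensional operator systems}
Given input data, we put $P=\phi(\cdot)e$ and $\bar S=\EM(1\otimes\cdot)$. We write $\tau\otimes P$ for the map $a\otimes s\mapsto\tau(a)\phi(s)e$.

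\begin{proposition}\label{Pro:Faith}
For the reduced data of a finitely correlated state, $\phi$ is faithful. If the state is mixing, then $\|\bar S^n-P\|\to0$ exponentially fast.
\end{proposition}

\begin{proof}
For $x\ge0$, the functionals $\omega_x$ descend to positive functionals on $\Bb_\omega$, and they separate its points. If $b\ge0$ and $\phi(b)=0$, then $0\le\omega_x(b)\le\|x\|\phi(b)=0$, so $b=0$. Mixing says that $\omega_x(\bar S^nb)\to\omega_x(Pb)$. Hence the matrices $\bar S^n-P=(\bar S-P)^n$ tend to zero, necessarily at an exponential rate.
\end{proof}

The next statement is a version of the existence of a separable ball around a faithful product state \cite{GB}.

\begin{proposition}\label{Pro:Ball}
Let $\Tt$ and $\Ss$ be finite dimensional operator systems and $\chi$ a faithful state on $\Tt$. Every hermitean linear map $\Tt\to\Ss$ close enough to $\chi(\cdot)e$ is a sum of $2\dim\Ss$ maps $f(\cdot)s$, with $f$ and $s$ positive. In particular, it is completely positive.
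\end{proposition}

\begin{proof}
Fix a hermitean basis $t_1,\ldots,t_D$ of $\Ss$ with $-e\le t_i\le e$, and write the map as $D^{-1}\sum_i(\chi(\cdot)e+g_i(\cdot)t_i)$. If the $g_i$ are small, faithfulness gives $-\chi\le g_i\le\chi$. Now use
$$2\big(\chi(\cdot)e+g(\cdot)t\big)=(\chi+g)(\cdot)(e+t)+(\chi-g)(\cdot)(e-t).\qedhere$$
\end{proof}

\subsection{Factorization through a matrix algebra}

\begin{proposition}\label{Pro:Unblock}
Suppose that $\EM^{(n)}=\alpha\circ\beta$, with u.c.p. maps $\beta:\Aa^{\otimes n}\otimes\Ss\to\Mm$ and $\alpha:\Mm\to\Ss$, where $\Mm$ is a unital $C^\ast$-subalgebra of $M_{K_0}(\CM)$. Then the generated state is $C^\ast$-finitely correlated, with $K\le nd^nK_0$.
\end{proposition}

\begin{proof}
Let $\Bb=\bigoplus_{j=0}^{n-1}\Aa^{\otimes j}\otimes\Mm$. For $b=(b_j)\in\Bb$, let $\EM'(a\otimes b)$ have the components $a\otimes b_{j-1}$ for $j\ge1$, and $\beta\circ(\id\otimes\alpha)(a\otimes b_{n-1})$ for $j=0$. Put
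$$\pi(b)=\frac1n\sum_{j=0}^{n-1}\EM^{(j)}\circ(\id\otimes\alpha)(b_j).$$
Both maps are u.c.p., and $\alpha\circ\beta=\EM^{(n)}$ gives $\pi\circ\EM'=\EM\circ(\id\otimes\pi)$. Hence $(\Aa,\Bb,\EM',\phi\circ\pi)$ generates the same state. Finally, embed $\Bb$ in a matrix algebra and compose with a conditional expectation onto $\Bb$.
\end{proof}

\begin{theorem}\label{Th:Strict}
Let $\Ss$ be finite dimensional and $\phi$ faithful. Suppose that $\EM^{(k)}-\epsilon\,\tau^{\otimes k}\otimes P$ is completely positive for some $k\ge1$ and $\epsilon>0$. Then the generated state is $C^\ast$-finitely correlated, with $K\le\exp(C/\epsilon)$ and $C=C(d,k,\Ss,\phi)$.
\end{theorem}

\begin{proof}
We will factorize an iterate of $\EM^{(k)}$, so we may replace $\Aa$ by $\Aa^{\otimes k}$ and assume $k=1$. Put
$$\EM_0=\EM-\epsilon\,\tau\otimes P,\qquad\EM_1=\EM_0\circ(\id\otimes P),\qquad\delta=\epsilon/d^2.$$
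The map $d^2\tau(\cdot)1-\id$ is completely positive on $\Aa$, and $\EM_0(1\otimes e)\le e$. Hence $\Theta=\epsilon\,\tau(\cdot)e-\delta\,\EM_0(\cdot\otimes e)$ is completely positive, and
\begin{equation}\label{Eq:Three}
\EM=\EM_0+\delta\,\EM_1+\Theta\otimes\phi.
\end{equation}

Call a map $\Aa^{\otimes n}\otimes\Ss\to\Ss$ \emph{split} if it has the form $\alpha\otimes\beta$, where $\alpha:\Aa^{\otimes j}\to\Ss$ is completely positive and $\beta$ is a positive functional on $\Aa^{\otimes(n-j)}\otimes\Ss$, for some $j$. Expand $\EM^{(n)}$ into $3^n$ terms by \eqref{Eq:Three}. Every term except $\EM_0^{(n)}$ contains $\phi$, so it is split. We absorb the exceptional term into the $n$ terms which have one factor $\delta\,\EM_1$ and all other factors equal to $\EM_0$. These $n+1$ terms add up to
\begin{equation}\label{Eq:Absorb}
\frac1n\sum_{j=1}^n\EM_0^{(j)}\circ\Big(\id\otimes\big((\id+n\delta P)\circ\EM_0^{(n-j)}\big)\Big).
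\end{equation}
By Proposition~\ref{Pro:Ball}, $\id+n\delta P$ is a sum of maps $f(\cdot)s$ with $f,s\ge0$ as soon as $n\ge C_0/\delta$, where $C_0$ depends only on $(\Ss,\phi)$. For such $n$, \eqref{Eq:Absorb} is a sum of split maps too.

Take $n=\lceil C_0/\delta\rceil$. We have obtained $\EM^{(n)}=\sum_i\alpha_i\otimes\beta_i$, with at most $3^n+2n\dim\Ss$ terms and with cuts $j_i\le n$. After discarding zero terms and rescaling, each $\beta_i$ is a state. Put $\Mm=\bigoplus_i\Aa^{\otimes j_i}$, $\beta=\bigoplus_i\id\otimes\beta_i$ and $\alpha((a_i))=\sum_i\alpha_i(a_i)$. Then $\EM^{(n)}=\alpha\circ\beta$. The map $\beta$ is unital, hence so is $\alpha$, and Proposition~\ref{Pro:Unblock} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:A}]
i) The noisy state is generated on $\Bb_\omega$ by $\EM\circ(\Nn\otimes\id)$. By Propositions~\ref{Pro:Faith} and~\ref{Pro:Ball}, there is a $k$ for which $\bar S^k-\frac12P$ is completely positive. In the completely positive order, the $k$-th iterate of $\EM\circ(\Nn\otimes\id)$ dominates $\epsilon^k\tau^{\otimes k}\otimes\bar S^k$, hence also $\frac12\epsilon^k\tau^{\otimes k}\otimes P$. Apply Theorem~\ref{Th:Strict}.

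ii) If $\EM\in\Pp$ generates $\omega$, minimality identifies $(V,\EM,e,\phi)$ with the reduced data of $\omega$. So $V$ becomes an operator system for which $\EM$ is u.c.p. and $\phi$ is faithful. The state $\tau\otimes\phi$ is then faithful on $\Aa\otimes V$. By Proposition~\ref{Pro:Ball}, $(1-\epsilon)\EM+\epsilon\,\tau\otimes P$ is an interior point of the cone of completely positive maps. Minimality is an open condition, so this map is interior to $\Pp$ for small $\epsilon>0$. This proves density.

If $\EM$ is interior to $\Pp$, then $\EM'=(\EM-\epsilon\,\tau\otimes P)/(1-\epsilon)$ lies in $\Pp$ for small $\epsilon>0$. Equip $V$ with the operator system structure coming from $\EM'$. Then $\EM$ satisfies the hypothesis of Theorem~\ref{Th:Strict}.
\end{proof}

\subsection{Concluding remarks and a look ahead}
A state that resists realization must lie on the boundary of $\Pp$. We will build one from the following mechanism. Take a system of linear relations $R$ whose only solution $\psi$, up to scale, has $\psi(t^0)=1$ and $\psi(t^1)=s$. Here $s$ is an odd integer computed from $2m$ random signs. Consider
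$$\sum\nolimits_R|R\rangle\langle R|+(\eta+\eta')\,|t^1\rangle\langle t^1|-\eta\,|t^0\rangle\langle t^0|.$$
For suitable $0<\eta'\ll\eta\ll1$, this operator is positive, because $s^2\ge1$. Its expectation in $\psi$ is nearly $\eta(s^2-1)$, a function that a small memory cannot reproduce. The basis vectors can be written with $O(\log m)$ letters, so the mechanism occurs with a probability that is only polynomially small in $m$.

Shift invariance forces copies of all sizes to be present with positive density. They must pass through each other without spoiling the relations or the positivity, and a fixed finite amount of data must describe all of this. The next section arranges it.

\section{Construction Process}\label{Sec:Cons}

Below, $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Molecules and their relations}
We first work with a chain of \emph{cells} $j\in\ZM$. Each cell carries a sign $z_j=\pm1$ and $52$ \emph{stacks}, of which the first $13$ are \emph{reserved}. All stacks are ordered along the chain. A \emph{frame} is a pair $(j,F)$, where $F$ is a set of $13$ stacks taken from the cells $j$ and $j+1$.

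The alphabet $\Sigma$ consists of the four \emph{digits} in $\{0,1\}^2$, a letter $\bot$, and the \emph{labels} $\lambda(j,F,a)$ with $a\in F$. Triples that are translates of each other receive the same label. Thus $\Sigma$ is finite, and a label placed in a given stack determines its frame. A \emph{configuration} specifies the signs and a word over $\Sigma$ in each stack. The last letter of a stack is its top. Configurations are regarded as orthonormal vectors.

A \emph{vertex} $t$ consists of a frame $(j,F)$ and of digit words $(w_a)_{a\in F}$, possibly empty, whose concatenation $w$ has length $\ell+1\ge2$. We always put $m=2^\ell$, and read $w$ as the binary expansions of two integers $0\le r,\gamma<2m$. Let $D_t$ be the isometry that appends $\bot\,w_a\,\lambda(j,F,a)$ to each stack $a\in F$. It adds $\ell+27$ letters. We extend $t\mapsto D_t$ linearly to formal combinations of vertices. The vertex with frame $(j,F)$ and with all of $w$ in the first stack of $F$ is denoted by $[j;r,\gamma]_F$, the value of $\ell$ being understood.

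The \emph{molecule} $X=(o,\ell)$ is the set of vertices with this $\ell$ and with $j-r=o$. It has at most $m^C$ vertices, and they lie in the cells $o,\ldots,o+2m$. Its \emph{end cell} is $j_X=o+2m-1$.

Let $E_{\gamma\gamma'}$ be the matrix units of size $2m$, and put
$$G_r(z)=1+zE_{r,0}\ \ (0<r<m),\quad G_m(z)=1,\quad G_r(z)=1+zE_{m,r-m}\ \ (m<r<2m).$$

\begin{definition}
The \emph{relations} are the following formal combinations of vertices.
\begin{enumerate}[\rm R1.]
\item $t-t'$, where $t'$ is obtained from $t$ by moving the last digit of some $w_a$ to the front of the word in the next stack of $F$.
\item $t-t'$, where $t'$ is obtained from $t$ by replacing a stack $a\in F$ with $w_a$ empty by a later stack $a'\notin F$ with $w_{a'}$ empty. The index $j$ and the other words are kept. The stacks $a$ and $a'$ are the \emph{tips} of the relation.
\item For $F$ inside the cell $j$, the combinations
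$$[j;r,\gamma]_F-\sum\nolimits_{\gamma'}G_r(z_j)_{\gamma\gamma'}\,[j-1;r-1,\gamma']_F\quad(r\ge1),\qquad[j;0,\gamma]_F\quad(\gamma\ne0).$$
\end{enumerate}
The \emph{support} of a relation is the set of stacks used by its vertices. Its \emph{core} is the support without the tips.
\end{definition}

A relation has at most three vertices, all in one molecule and with coefficients $\pm1$. Its support lies in two adjacent cells, and its core has $12$ or $13$ stacks. Each vertex occurs in a bounded number of relations.

For $t\in X$ with word $(r,\gamma)$, put
$$\psi(t)=\big(G_r(z_{o+r})\cdots G_1(z_{o+1})\big)_{\gamma0}.$$
The entry $\gamma=0$ always equals $1$. An entry $0<\gamma<m$ stores $z_{o+\gamma}$ from step $\gamma$ on, and the entry $\gamma=m$ accumulates products of signs. By construction, the linear extension of $\psi$ vanishes on all relations. With $F$ the reserved stacks of the end cell, put $t_X^0=[j_X;2m-1,0]_F$ and $t_X^1=[j_X;2m-1,m]_F$. Then
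\begin{equation}\label{Eq:s}
\psi(t_X^0)=1,\qquad\psi(t_X^1)=s_X:=\sum_{i=1}^{m-1}z_{o+i}\,z_{o+m+i},
\end{equation}
and $s_X$ is odd.

\subsection{Schemes}
Suppose that we are given signs, a finite set of relations called \emph{pieces}, and a word in each stack, written with letters of $\Sigma$ and with pieces. Each piece must occur once in every stack of its support and nowhere else. Call this data $h$. Let $\sigma$ choose one vertex from each piece. Replacing every occurrence of a piece by the word that the chosen vertex puts in that stack, possibly nothing, gives a configuration $c(h,\sigma)$. Put
$$v(h)=\sum\nolimits_\sigma\pm\,c(h,\sigma),$$
where the sign is the product of the coefficients of the chosen vertices.

\begin{definition}
The data $h$ is a \emph{scheme} if:
\begin{enumerate}[\rm S1.]
\item The cores of the pieces are pairwise disjoint.
\item Each piece is the top symbol in each of its tips.
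\item If, for some $\sigma$ and some frame $(j,F)$, every stack $a\in F$ of $c(h,\sigma)$ has the top letter $\lambda(j,F,a)$, then these $13$ letters all come from one piece.
\end{enumerate}
\end{definition}

\begin{proposition}\label{Pro:Scheme}
Let $h$ be a scheme.
\begin{enumerate}[\rm i)]
\item The configurations $c(h,\sigma)$ are distinct.
\item If $D_t^\ast c(h,\sigma)\ne0$, then $t$ is the vertex chosen by $\sigma$ from a piece $R$. If $\sigma'$ differs from $\sigma$ only by choosing $t'$ from $R$, then $D_{t'}^\ast c(h,\sigma')=D_t^\ast c(h,\sigma)$.
\item Let $R$ be a relation whose support contains no tip of $h$. Then $D_Rv(h)=\sum_\varsigma\pm v(h_\varsigma)$. Here $\varsigma$ chooses a vertex from each piece whose core meets that of $R$, and the scheme $h_\varsigma$ is obtained by replacing these pieces with the chosen words and putting $R$ on top.
\item Each cell contains at most $26$ tips.
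\end{enumerate}
\end{proposition}

\begin{proof}
i) Any other piece occurring in a core stack of $R$ has a tip there, and tips contribute no digits. So $c(h,\sigma)$ determines the digit words of the vertex chosen from $R$. This determines the vertex for the types R1 and R3. For the type R2, count in a tip of $R$ the labels that belong to the frames of $R$. No other piece has one of these frames, because two disjoint cores do not fit into $13$ stacks. The count therefore determines the choice.

ii) The first claim follows from S3, since the letter $\bot$ delimits the digit words. In the core stacks of $R$, whatever lies above $R$ spells the empty word under $\sigma$, hence also under $\sigma'$. In the tips, nothing lies above $R$. So both sides equal the configuration obtained by erasing $R$.

iii) The identity is immediate, and so are S1 and S2 for $h_\varsigma$. A configuration of $h_\varsigma$ has the form $D_t\,c(h,\sigma)$ with $t$ a vertex of $R$. Consider a frame as in S3. If it shares a stack with $t$, it is the frame of $t$, and its top letters come from $R$. Otherwise its top letters come from one piece of $h$. The core of that piece misses the stacks of $t$, hence the core of $R$, so the piece is still present in $h_\varsigma$.

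iv) Pieces with a tip in the cell $j$ have disjoint cores of size $12$ among the $156$ stacks of the cells $j-1,j,j+1$. There are at most $13$ of them.
\end{proof}

A \emph{marked scheme} $(h,M)$ is a scheme together with a finite set $M$ of molecules, called \emph{marks}. The marks must have distinct end cells, and the reserved stacks of these cells must be empty in $h$. The \emph{depth} of a piece is the total number of letters of $\Sigma$ above it in its core stacks. Let $\dep(h)$ be the sum of the depths. For $0<\theta\le1/16$, put
$$\Jj_X(Z)=(\theta^{2\ell}+\theta^{3\ell})\,D_{t_X^1}ZD_{t_X^1}^\ast-\theta^{2\ell}\,D_{t_X^0}ZD_{t_X^0}^\ast,$$
\begin{equation}\label{Eq:Rho}
\rho(h,M)=2^{-\dep(h)}\Big(\prod_{X\in M}\Jj_X\Big)\big(|v(h)\rangle\langle v(h)|\big).
\end{equation}
All configurations occurring in $\rho(h,M)$ have the same number of letters, called the \emph{size} of $(h,M)$. The operator $\rho(h,M)$ is not positive when $M\neq\emptyset$. By Proposition~\ref{Pro:Scheme}~i), however,
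\begin{equation}\label{Eq:Trace}
\Tr\,\rho(h,M)=2^{-\dep(h)}\cdot\#\{\sigma\}\cdot\prod_{X\in M}\theta^{3\ell}>0,
\end{equation}
and this number does not depend on the signs.

\subsection{Background: Positivity of polymer sums}
We need an operator form of the inductive argument in \cite{Dob}.

\begin{proposition}\label{Pro:Polymer}
Let $I$ be a finite set. For $i\in I$, let $k_i\ge0$ and let $B_i\subset\ZM$ be a non-empty set of at most $21$ points. Put $B_J=\bigcup_{i\in J}B_i$. Let $\Omega_J$, $J\subseteq I$, be operators such that:
\begin{enumerate}[\rm a)]
\item $\Omega_\emptyset=1$, and $\Omega_{J\cup J'}=\Omega_J\Omega_{J'}$ whenever $B_J\cap B_{J'}=\emptyset$;
\item $\Omega_J^\ast=\Omega_{J^\ast}$, for an involution $\ast$ of $I$ with $B_{i^\ast}=B_i$;
\item $\|\Omega_J\|\le\prod_{i\in J}k_i$, and $\sum_{i:\,j\in B_i}k_i\le3^{-22}$ for all $j\in\ZM$.
\end{enumerate}
Then $\sum_J\Omega_J\ge0$.
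\end{proposition}

\begin{proof}
Call $J\neq\emptyset$ connected if it cannot be divided into two non-empty parts with disjoint sets $B$. Let $f_n$ be the supremum over $j$ of $1+\sum_J\prod_{i\in J}2^{21}k_i$, where $J$ is connected, $|J|\le n$ and $j\in B_J$. Remove from such a $J$ the elements $i$ with $j\in B_i$. The remaining components can be attached to distinct points of the removed sets $B_i$. Therefore
$$f_{n+1}\le\exp\big(2^{21}\,3^{-22}f_n^{21}\big),$$
and $f_n\le3/2$ by induction. Let $K_B$ be the sum of $\Omega_J$ over the connected $J$ with $B_J=B$. It is self-adjoint, and $\sum_{B\ni j}2^{|B|}\|K_B\|\le1/2$.

Put $Z_\Lambda=\sum_{B_J\subseteq\Lambda}\Omega_J$ for finite $\Lambda$. We prove by induction on $|\Lambda|$ that $Z_\Lambda\ge\frac12Z_{\Lambda\setminus j}\ge0$ for $j\in\Lambda$. We have
$$Z_\Lambda=Z_{\Lambda\setminus j}+\sum_{j\in B\subseteq\Lambda}K_BZ_{\Lambda\setminus B}.$$
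Here $K_B$ commutes with $Z_{\Lambda\setminus B}$ by a), and $0\le Z_{\Lambda\setminus B}\le2^{|B|-1}Z_{\Lambda\setminus j}$ by the induction hypothesis. The claim follows.
\end{proof}

\subsection{Positivity of the sum over marked schemes}

\begin{theorem}\label{Th:Pos}
There is a $\theta\in(0,1/16]$ with the following property. Fix signs on the cells $1,\ldots,L$, and a set $\Xx$ of molecules with $1\le o\le j_X\le L$. Then the sum of $\rho(h,M)$ over the marked schemes on these cells, of a given size and with $M\subseteq\Xx$, is positive.
\end{theorem}

\begin{proof}
All constants in this proof are absolute.

\emph{Step 1: isolating the indefinite part.} Put $g_X=t_X^1-s_Xt_X^0$, $c_X=\theta^{2\ell}+\theta^{3\ell}$ and $a_X=c_Xs_X^2-\theta^{2\ell}$. Since $s_X$ is odd, $a_X\ge\theta^{3\ell}$. Writing $D_0=D_{t_X^0}$ and $D_g=D_{g_X}$, we have
\begin{equation}\label{Eq:J}
\Jj_X(Z)=a_XD_0ZD_0^\ast+c_X\big(s_XD_gZD_0^\ast+s_XD_0ZD_g^\ast+D_gZD_g^\ast\big).
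\end{equation}
Regard the marked schemes as orthonormal vectors $|h,M\rangle$, and define
$$Y|h,M\rangle=2^{-\dep(h)/2}\prod_{X\in M}\big(a_X^{1/2}D_{t_X^0}\big)\,v(h).$$
We will write the sum in the theorem as $Y\Omega Y^\ast$ with $\Omega\ge0$.

\emph{Step 2: routing a molecule through a scheme.} Let $X\in M$. For $r<2m-1$, let $F_r$ be the first $13$ stacks of the cell $o+r$ that are neither reserved nor tips of $h$. They exist by Proposition~\ref{Pro:Scheme}~iv), since $52-13-26=13$. Let $F_{2m-1}$ be the reserved stacks of the end cell. Put $u_{r,\gamma}=[o+r;r,\gamma]_{F_r}$, and
$$\Delta_{r,\gamma}=u_{r,\gamma}-\sum\nolimits_{\gamma'}G_r(z_{o+r})_{\gamma\gamma'}\,u_{r-1,\gamma'}\quad(r\ge1).$$
Put also $\Delta_{0,0}=0$, and $\Delta_{0,\gamma}=u_{0,\gamma}$ for $\gamma\ne0$. Solve this recursion for $u_{2m-1,\gamma}$. The vertex $u_{0,0}$ drops out of $g_X=u_{2m-1,m}-s_Xu_{2m-1,0}$, by \eqref{Eq:s}. Hence
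\begin{equation}\label{Eq:Route}
g_X=\sum\nolimits_{r,\gamma}b_{r,\gamma}\,\Delta_{r,\gamma},\qquad|b_{r,\gamma}|\le2m,
\end{equation}
with coefficients that depend only on the signs.

Each $\Delta_{r,\gamma}$ is a signed sum of at most $2\ell+29$ relations supported in $F_{r-1}\cup F_r$. Indeed, the vertex $u_{r-1,\gamma'}$ is carried to $[o+r-1;r-1,\gamma']_{F_r}$ in $\ell+14$ moves. First replace its $12$ empty stacks by the first $12$ stacks of $F_r$, using R2. Then move the $\ell+1$ digits to the next stack, using R1. Then replace the emptied stack, using R2. What remains of $\Delta_{r,\gamma}$ is a relation of type R3.

None of these relations touches a tip of $h$, or a reserved stack in the end cell of another mark. For such a relation $R$, Proposition~\ref{Pro:Scheme}~iii) gives
\begin{equation}\label{Eq:Dep}
D_RY|h,M\setminus X\rangle=\sum\nolimits_\varsigma\pm2^{(\dep(h_\varsigma)-\dep(h))/2}\,Y|h_\varsigma,M\setminus X\rangle.
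\end{equation}
Define $A_{X,r}|h,M\rangle$ by expanding $\sum_\gamma b_{r,\gamma}\Delta_{r,\gamma}$ into relations, and replacing each relation by the right side of \eqref{Eq:Dep} with $Y$ omitted. Put also $A_{X,\star}|h,M\rangle=s_Xa_X^{-1/2}|h,M\rangle$. All these operators are set to zero when $X\notin M$. They preserve the size. For $X\in M$, \eqref{Eq:Route} gives
\begin{equation}\label{Eq:Inter}
Y\sum_{r=0}^{2m-1}A_{X,r}|h,M\rangle=D_gY|h,M\setminus X\rangle,\qquad YA_{X,\star}|h,M\rangle=s_XD_0Y|h,M\setminus X\rangle.
\end{equation}

\emph{Step 3: norms.} Clearly $\|A_{X,\star}\|\le m\theta^{-3\ell/2}$. We claim that $\|A_{X,r}\|\le Cm^3$. It suffices to bound by a constant the operator attached to one position in the list of relations for one $\Delta_{r,\gamma}$. The relation $R$ in this position depends on $h$ only through $F_{r-1}$ and $F_r$, so it has boundedly many possible values.

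At most $13$ pieces are replaced in passing to $h_\varsigma$. Let $p$ be their total depth. Their tips add at most $26$ to the depths of the other pieces, so the coefficients in \eqref{Eq:Dep} are at most $2^{13-p/2}$ in modulus. The column sums are therefore bounded. For the row sums, fix $h_\varsigma$. A replaced piece is recovered from the number of letters above it in each core stack and from a bounded amount of further data. Indeed, these numbers locate its labels, the letters $\bot$ then delimit its vertex, and the vertex lies in boundedly many relations. So at most $C(1+p)^C$ pairs $(h,\varsigma)$ with total depth $p$ lead to $h_\varsigma$. The row sums are bounded, and the Schur test proves the claim.

\emph{Step 4: the polymer sum.} Let $I$ be the set of triples $(X,r,r')$ with $X\in\Xx$ and $r,r'\in\{0,\ldots,2m-1,\star\}$, not both equal to $\star$. For $J\subseteq I$, put $\Omega_J=0$ if two elements of $J$ have the same end cell. Otherwise put
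$$\Omega_J=\prod_Jc_X\cdot\Big(\prod_JA_{X,r}\Big)\Big(\prod_JA_{X,r'}\Big)^\ast,$$
where the products follow a fixed order on $\Xx$. The operators $A_{X,r}$ neither depend on the other marks nor change them. The operators $D_0$ and $D_g$ of different marks commute. Hence \eqref{Eq:Inter} can be applied repeatedly. Inserting \eqref{Eq:J} in \eqref{Eq:Rho}, we find that the sum in the theorem equals $Y\big(\sum_J\Omega_J\big)Y^\ast$, with $Y$ restricted to the given size.

Let $B_{(X,r,r')}$ consist of the cells within distance $3$ of $j_X$, $o+r$ or $o+r'$, ignoring $\star$. Marked schemes are the sequences of cell contents that obey certain constraints between nearest neighbours. The operator $A_{X,r}$ changes only the end cell and the cells within distance $2$ of $o+r$. Its matrix elements, and the constraints that it has to respect, involve only these cells and their neighbours. So operators belonging to disjoint sets $B$ commute with each other and with each other's adjoints. This gives a) of Proposition~\ref{Pro:Polymer}, and b) holds for the involution that exchanges $r$ and $r'$.

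By Step 3 we may take $k_i=C\theta^{\ell/2}m^6$. For given $\ell$, a cell lies in at most $Cm^3$ of the sets $B_i$. Condition c) follows from $C\sum_{\ell\ge1}\theta^{\ell/2}2^{9\ell}\le3^{-22}$, which holds for small $\theta$.
\end{proof}

We fix this $\theta$ from now on.

\subsection{Passing to the qubit chain}
Write a cell as its sign, followed by its $52$ stack words, each closed by a separator. Encode these symbols by a prefix-free binary code in which every codeword begins with $11$, ends with $0$ and contains no other $11$. We take codewords of length $\nu+1$ for the two signs and of length $\nu$ for all other symbols. Configurations on a finite interval of cells thus become basis vectors of qubits. The beginning of a cell can be recognized from the qubits that follow it.

A cell of a marked scheme is \emph{empty} if its stacks are empty and it is not the end cell of a mark. A \emph{block} is a marked scheme on cells $1,\ldots,L$, with signs, whose only empty cell is $L$. The molecules of its marks are allowed to extend far to the left of the block. No piece and no condition S3 reaches across an empty cell. So the marked schemes that end with an empty cell are exactly the concatenations of blocks, and \eqref{Eq:Rho} factorizes accordingly.

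Give a block with $L$ cells and size $p$ the weight $(\kappa/2)^Lu^p$, where $0<u,\kappa\le1$. Let $T_n\in M_2(\CM)^{\otimes n}$ be the weighted sum of $\rho(h,M)$ over the blocks whose code has length $n$. We have $L\le p+1$ and $n\le C(p+1)$. There are at most $C^{p+1}$ blocks of size $p$, and each has $\|\rho(h,M)\|_1\le C^{p}$. We fix $u$ so small that, uniformly in $\kappa$,
\begin{equation}\label{Eq:Tail}
\sum\nolimits_{\rm blocks}e^{cn}(\kappa/2)^Lu^p\,\|\rho(h,M)\|_1<\infty.
\end{equation}
By \eqref{Eq:Trace}, $\sum_n\Tr\,T_n$ is an increasing continuous function of $\kappa$ that tends to $0$ with $\kappa$. It is at least $1$ at $\kappa=1$, because of the two blocks with $L=1$. We choose $\kappa$ so that it equals $1$.

The numbers $\Tr\,T_n$ now form a probability distribution, with a finite mean $\mu$. It is aperiodic, since the lengths $53\nu+1$ and $2(53\nu+1)+\nu$ occur. For an observable $a$ on the qubits $1,\ldots,n$, define
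\begin{equation}\label{Eq:Omega}
\omega(a)=\frac1\mu\sum_{p\ge1}\ \sum_{i_0\le0<i_1<\cdots<i_{p-1}<n\le i_p}\Tr\big[(T_{i_1-i_0}\otimes\cdots\otimes T_{i_p-i_{p-1}})\,a\big],
\end{equation}
where the tensor product acts on the qubits $i_0+1,\ldots,i_p$. This is the average of a product of trace-one operators $T_i/\Tr\,T_i$ over a stationary renewal process. It converges by \eqref{Eq:Tail}, and defines a normalized shift-invariant functional on the local observables.

\begin{theorem}\label{Th:State}
The functional $\omega$ is a mixing finitely correlated state.
\end{theorem}

\begin{proof}
\emph{Positivity.} Discard all marks with $\ell>\ell_0$ and readjust $\kappa$. By \eqref{Eq:Tail}, the resulting functionals converge to $\omega$ as $\ell_0\to\infty$. So we may assume that $\ell\le\ell_0$ for all marks. Let $\rho_n$ be the weighted sum over the concatenations of blocks of total length $n$ with no end cell of a mark among the first $2^{\ell_0+1}$ cells. All marks then have $o\ge1$, so $\rho_n\ge0$ by Theorem~\ref{Th:Pos}. Group the blocks that meet these first cells into an initial segment. The initial segments have positive total trace and obey a bound like \eqref{Eq:Tail}, and the later blocks are unconstrained. By the renewal theorem, $\Tr(\rho_{2n}S^n(a))$ converges to $\omega(a)$ times a positive constant, for every local $a$. Hence $\omega\ge0$.

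\emph{Mixing.} Expand $\omega(a\,S^n(b))$ by \eqref{Eq:Omega}, for local $a$ and $b$. The terms in which one block meets both supports are exponentially small. In the other terms, the blocks in between contribute a renewal probability, which tends to $1/\mu$. Dominated convergence gives the limit $\omega(a)\omega(b)$.

\emph{Finite dimension.} We claim that there are finite matrices $W_{ab}$ and vectors $\xi,\xi'$, independent of $n$, with
\begin{equation}\label{Eq:MPO}
\langle a_1\cdots a_n|T_n|b_1\cdots b_n\rangle=\langle\xi,W_{a_1b_1}\cdots W_{a_nb_n}\xi'\rangle.
\end{equation}
The left side is a weighted count of \emph{histories}. A history is a block, together with two choices $\sigma,\sigma'$ and, for each mark, one of the three terms of $\Jj_X$, with coefficients $\theta^{2\ell}$, $\theta^{3\ell}$ and $-\theta^{2\ell}$.

Write each history as a word over a finite alphabet, cell by cell. A cell begins with a header. It records the sign and the term chosen for the mark, if there is one. For each of the boundedly many pieces meeting the cell, it records the type, the frames, the two choices and, for R1, the moved digit and its stack. The stacks follow, with marks and pieces spelled out in place. For R1 and R2 we write the digits common to both vertices. For R3 we write the at most three words in parallel.

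A finite automaton recognizes these words. It compares neighbouring headers. It checks the arithmetic in R3 and in the marks digit by digit, since only subtraction of $1$, equality, and comparison with $0$, $m$ and $2m-1$ are involved. It checks S1--S3, which depend only on the headers and on the two top symbols of each stack in two adjacent cells. The weight of a history, including $2^{-\dep(h)}$ and the powers of $\theta$, is a product of factors that depend only on the current symbol and the state of the automaton.

While reading, the automaton writes the two qubit strings. All vertices of a relation have equally many letters, and only boundedly many pieces are partly read at any time. So the lengths of the two outputs differ by a bounded amount. As in \cite{FS}, the automaton can store the excess and emit the pairs $(a_i,b_i)$ one at a time. It makes boundedly many steps between two emissions, and summing over these steps gives \eqref{Eq:MPO}.

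Now consider the bilinear form $\omega(x\otimes a)$, for $x$ and $a$ supported in fixed intervals on the two sides of a cut. In its series, the terms with a block boundary at the cut factorize. By \eqref{Eq:MPO}, the other terms factorize once the state of the automaton at the cut is fixed. The partial sums over $-R<i_0$, $i_p<R$ therefore have rank at most one more than the size of the matrices $W_{ab}$. This bound passes to the limit, so $\dim\Bb_\omega<\infty$.
\end{proof}

\subsection{Concluding remarks and a look ahead}
The reduced data of $\omega$ knows that a mark carries a negative weight. It does not know why the total is positive. The proof of Theorem~\ref{Th:Pos} used the parity of $s_X$, which involves signs at distance $2^\ell$ from the mark. We now show that a quantum memory would have to carry a large amount of information about these signs.

\section{Detection Process}\label{Sec:Det}

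\subsection{Background: Positive semidefinite factorizations}
We use the following fact about the knapsack problem. It originates in \cite{Gri} and follows from Blekherman's theorem, as proved in \cite[Apps.~B and C]{LPWY}.

\begin{proposition}[\cite{Gri,LPWY}]\label{Pro:Knap}
Let $k$ be even and let $g$ be a real polynomial of degree at most $k/2$ on $\{0,1\}^k$. Consider the polynomial of degree at most $k$ whose value at $w=0,\ldots,k$ is the average of $g^2$ over the points of Hamming weight $w$. It is non-negative on $[k/2-1,k/2+1]$.
\end{proposition}

We need the lower bound of \cite{LRS} for errors measured on average over uniform inputs. The proof below follows their method. The symbol $\Av$ denotes uniform averages.

\begin{proposition}\label{Pro:PSD}
Let $p$ be odd and large. Let $A_x$ and $B_y$, for $x,y\in\{\pm1\}^p$, be positive $K\times K$ matrices with
$$\Av_{x,y}\big|\Tr(A_xB_y)-(\langle x,y\rangle^2-1)\big|\le p^{-2}.$$
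Then $\log K>p^{1/8}$.
\end{proposition}

\begin{proof}
Let $k$ be the largest even integer with $4k^7\le p$. Put $q=k^6$ and $\zeta=k/2+1/4$. We assume $\log K\le k$ and derive a contradiction.

\emph{Step 1: a submatrix.} For $i\in[q]^k$ and $v\in\{\pm1\}^{[k]\times[q]}$, let $\xi\in\{0,1\}^k$ record which of the selected variables $v_{a,i_a}$ equal $1$. We map $i$ to $x$ and $v$ to $y$ as follows. For each $(a,b)\in[k]\times[q]$, use three coordinates, with entries $(\alpha,1,\alpha)$ in $x$ and $(v_{a,b},v_{a,b},1)$ in $y$. Here $\alpha=1$ if $b=i_a$, and $\alpha=-1$ otherwise. These coordinates contribute $4|\xi|-kq$ to $\langle x,y\rangle$. Fill the remaining ones with constants that contribute $kq-2k-1$. Then $\langle x,y\rangle=4(|\xi|-\zeta)$. The target function becomes $f=16(|\xi|-\zeta)^2-1$, and $0\le f\le\Phi:=(2k+1)^2$.

Signed permutations act transitively on the pairs with a given inner product. Each odd value of modulus at most $2k+1$ has probability at least $1/p$. So, after applying a suitable signed permutation, we obtain positive matrices $A_i,B_v$ with
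$$\Av_{i,v}|\Tr(A_iB_v)-f|\le\epsilon:=k^{-7}.$$
Restricting to the support of $\Av\,A_i$ and conjugating, we may assume $\Av\,A_i=1$. Set $A_i$ to zero if $\Tr A_i>K/\epsilon$, and $B_v$ to zero if $\Tr B_v>\Phi+1$. Each event has probability at most $\epsilon$. The average error is now at most $(2\Phi+1)\epsilon$, and $\Av\,A_i\le1$.

\emph{Step 2: a test.} Put
$$D(\xi)=\frac{2^k}{\binom k{|\xi|}}\prod_{0\le w\le k,\ w\ne|\xi|}\frac{\zeta-w}{|\xi|-w}.$$
By Lagrange interpolation, $\Av(Df)=-1$. By Proposition~\ref{Pro:Knap}, $\Av(D|g|^2)\ge0$ for all complex polynomials $g$ of degree at most $k/2$. Since $\prod_{w=0}^k|\zeta-w|\le\frac14((k/2)!)^2$, we have $|D|\le2^k/\binom k{k/2}\le k+1$.

The hermitean matrix $F(v)=\Av_i\,D(\xi)A_i$ has degree at most $k$ in $v$, and $\|F\|\le k+1$. Moreover,
$$\Av_v\Tr(FB_v)\le-1+(k+1)(2\Phi+1)\epsilon\le-1/2.$$

\emph{Step 3: lowering the degree.} Write $\langle\cdot\rangle=\Av_v\Tr(\cdot)/K$ and $R=B/\langle B\rangle$. We have $1/(2k+2)\le\Av_v\Tr B_v\le\Phi+1$. With $\eta=1/(4\Phi+4)$, this gives
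$$\langle RF\rangle\le-2\eta,\qquad\langle R\log R\rangle\le\log\|R\|\le2k.$$
Let $\lambda=2k/\eta$ and $G=e^{-\lambda F}/\langle e^{-\lambda F}\rangle$. By the Gibbs variational principle,
$$-\lambda\langle RF\rangle\le2k+\log\langle e^{-\lambda F}\rangle\le2k-\lambda\langle GF\rangle,$$
so $\langle GF\rangle\le-\eta$. As $\lambda\|F\|\le Ck^4$, a Taylor polynomial of degree $Ck^4$ approximates $e^{-\lambda F/2}$ with relative error $e^{-k}$. After normalizing, we obtain a hermitean matrix polynomial $H(v)$ of degree at most $Ck^5$ with
\begin{equation}\label{Eq:H}
\langle H^2\rangle=1,\qquad\langle H^2F\rangle\le-\eta/2.
\end{equation}

\emph{Step 4: random restriction.} For fixed $i$, write $H=H'+H''$, where $H''$ collects the monomials that contain more than $k/2$ selected variables. For random $i$, a given monomial does so with probability at most $(Ck^5/q)^{k/2}$. Hence $\Av_i\langle H''^2\rangle\le(C/k)^{k/2}$. For fixed values of the unselected variables, $\Tr(H'A_iH')$ is a sum of squared moduli of polynomials of degree at most $k/2$ in $\xi$. So $\langle D\,H'A_iH'\rangle\ge0$. By the Cauchy--Schwarz inequality,
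$$\langle H^2F\rangle=\Av_i\langle D\,HA_iH\rangle\ge-2(k+1)\,\frac K\epsilon\,(C/k)^{k/4}.$$
Since $K\le e^k$, this contradicts \eqref{Eq:H} for large $k$.
\end{proof}

\subsection{Measuring one molecule}
Let $X=(0,\ell)$ and $b=\nu(\ell+27)$, so that a vertex of $X$ occupies $b$ qubits. Fix integers $q\le n$. For $x,y\in\{\pm1\}^{m-1}$, let $\Pi_{xy}$ project onto the strings of $n$ qubits that encode a configuration on the cells $0,\ldots,2m$ with the following two properties. The cells $0,\ldots,m-1$ occupy exactly $q$ qubits. The signs obey $z_i=x_i$ and $z_{m+i}=y_i$ for $0<i<m$. Define
$$Q_{xy}=\Pi_{xy}\sum_{t\in X}\psi(t)\,D_t^\ast:(\CM^2)^{\otimes(n+b)}\to(\CM^2)^{\otimes n}.$$
Strings that do not encode exactly $2m+1$ cells are sent to zero. We regard $Q_{xy}^\ast Q_{xy}$ as an observable on the qubits $1,\ldots,n+b$. Since $|\psi|\le m$, we have $\sum_{x,y}Q_{xy}^\ast Q_{xy}\le m^C$.

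\begin{proposition}\label{Pro:Signal}
\begin{enumerate}[\rm i)]
\item If $\varphi$ has purification rank at most $K$ at the cut after qubit $q$, then $\varphi(Q_{xy}^\ast Q_{xy})=\Tr(A_xB_y)$, with positive matrices of size at most $m^CK$.
\item There are $q\le n\le Cm$ and $\Gamma\ge m^{-C}$ such that
$$\omega(Q_{xy}^\ast Q_{xy})=\Gamma\,4^{-(m-1)}\big((1+\theta^\ell)\langle x,y\rangle^2-1\big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
i) Suppose that $t$ occupies $b_t\le b$ qubits in the cells $0,\ldots,m-1$. Then $\Pi_{xy}D_t^\ast$ is a tensor product of an operator on the first $q+b_t$ qubits, depending only on $x$, and an operator on the others, depending only on $y$. Across the cut after qubit $q$, it is a sum of $2^{b_t}\le m^C$ such products. Also, $\psi(t)$ is a sum of at most $m$ products of a function of $x$ and a function of $y$. Applying $Q_{xy}$ to the purification therefore gives a vector $\sum_\alpha\xi_\alpha(x)\otimes\xi'_\alpha(y)$ with at most $m^CK$ terms. Its squared norm is $\Tr(A_xB_y)$, where $A_x$ is the Gram matrix of the $\xi_\alpha(x)$ and $B_y$ is the transposed Gram matrix of the $\xi'_\alpha(y)$.

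ii) Expand \eqref{Eq:Omega} as a sum over concatenations of blocks $(h,M)$, and fix one of the vertices $t^0,t^1$ for each mark. The term of $v(h)$ indexed by $\sigma$ contributes only if a cell begins at qubit $1$, and we give that cell the number $0$. Suppose that a vertex $t\in X$ can be removed from this term.

If $t$ uses no stack occupied by a mark, then by Proposition~\ref{Pro:Scheme}~ii) it is the chosen vertex of a piece $R$. All vertices of $R$ belong to $X$. Changing the choice in $R$ affects neither the qubits outside the window nor the result of the removal. These contributions add up to a multiple of $\psi(R)=0$.

If $t$ uses a stack occupied by a mark, the label shows that $t$ is the vertex of that mark. Then $X\in M$, and the amplitude is $1$ or $s_X=\langle x,y\rangle$, by \eqref{Eq:s}. By Proposition~\ref{Pro:Scheme}~i), the surviving terms for different $\sigma$ are orthogonal. So we are left with the trace \eqref{Eq:Trace}, restricted to the relevant $\sigma$, in which the factor $\theta^{3\ell}$ of $X$ is replaced by $\theta^{2\ell}\big((1+\theta^\ell)s_X^2-1\big)$.

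Now erase the mark $X$. Consider the stationary renewal process in which each block is drawn with probability equal to its weight times its trace, and is given a uniformly random $\sigma$. Its signs are uniform and independent of each other and of the other data. We obtain the stated formula with
$$\Gamma=u^{\ell+27}\,\theta^{2\ell}\,\pi(q,n).$$
Here $\pi(q,n)$ is the probability of the following event. A cell, numbered $0$, begins at qubit $1$. The cells $0,\ldots,m-1$ occupy $q$ qubits, and the cells $0,\ldots,2m$ occupy $n$ qubits. The cell $2m-1$ is not the end cell of a mark, and its reserved stacks are empty in $h$.

Let $\mu'$ be the mean number of cells in a block. A cell begins at qubit $1$ with probability $\mu'/\mu$. Given this, the cells form a stationary sequence, in which a cell is empty with probability $1/\mu'$ and has mean length $\mu/\mu'$. By Markov's inequality, the sum of $\pi(q,n)$ over $q\le n\le2\mu(2m+1)$ is at least $1/(2\mu)$. Hence $\pi(q,n)\ge cm^{-2}$ for one such pair.
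\end{proof}

\begin{proposition}\label{Pro:Local}
There is a constant $C_1$ with the following property. For every large $m=2^\ell$, there are a window of $n'$ qubits, $m\le n'\le Cm$, a cut inside it, and a measurement on it. If $\varphi$ has purification rank at most $\exp(m^{1/9})$ at this cut, then the laws of the outcome in $\varphi$ and in $\omega$ are at $\ell^1$-distance at least $m^{-C_1}$.
\end{proposition}

\begin{proof}
Take $n'=n+b$, and complete the operators $m^{-C}Q_{xy}^\ast Q_{xy}$ to a measurement by adding one outcome. The matrix $4^{m-1}\Gamma^{-1}\varphi(Q_{xy}^\ast Q_{xy})$ has a positive factorization of size $m^C\exp(m^{1/9})$. By Proposition~\ref{Pro:PSD} with $p=m-1$, its average distance from $\langle x,y\rangle^2-1$ exceeds $m^{-2}$. For $\omega$, the same distance is $\theta^\ell(m-1)\le m^{-3}$. Therefore
$$\sum\nolimits_{x,y}\big|(\varphi-\omega)(Q_{xy}^\ast Q_{xy})\big|\ge\tfrac12\,\Gamma m^{-2}.\qedhere$$
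\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{Th:B}]
Let $\omega$ be the state of Theorem~\ref{Th:State}. We first recall how data on $B(H)$ produce purifications. Dilate $\EM$ to an isometry $H\to\CM^2\otimes H_{\rm env}\otimes H$, and apply it repeatedly to a purification of the density matrix $\varrho$ of $\phi$. At every cut, the squared Schmidt coefficients of the resulting vector are the eigenvalues of $\varrho$. In particular, a $C^\ast$-finitely correlated state has purification rank at most $K$ at every cut.

ii) Let $m$ be the power of two with $m\le n^{1/(6C_1+3)}<2m$, and choose $c$ so that $n^c\le m^{1/9}$ for large $n$. Place $J=\lfloor n/2n'\rfloor$ copies of the window from Proposition~\ref{Pro:Local} in $[1,n]$, separated by gaps of $n'$ qubits. Measure them from left to right.

Condition on any outcomes in the earlier windows that have positive probability in both states. For $\varphi$, the conditioning acts to the left of the cut in the next window, so it does not increase the purification rank there. For $\omega$, the conditioning produces a state on $\Bb_\omega$. After the gap, this state is exponentially close in $m$ to $\phi$, by Proposition~\ref{Pro:Faith}, uniformly in the outcomes. Hence the two conditional laws of the next outcome are at distance at least $\frac12m^{-C_1}$.

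Two laws $P,P'$ at $\ell^1$-distance $\Delta$ satisfy $\sum\sqrt{PP'}\le e^{-\Delta^2/8}$. Applying this in each window, the joint laws of all outcomes satisfy
$$\sum\sqrt{PP'}\le\exp\big(-Jm^{-2C_1}/32\big)\le\exp(-c'n^{2/3})$$
for some $c'>0$. Their distance is at least $2-2\sum\sqrt{PP'}$, which exceeds $2-e^{-\sqrt n}$ for large $n$.

i) On $n=\lfloor1/2\epsilon\rfloor$ qubits, the noisy state is within $2n\epsilon\le1$ of $\omega$. By ii), it has $K>\exp(n^c)$. The claim follows after decreasing $c$.

iii) Suppose $\Tr\,\varrho^\alpha<\infty$. Then the eigenvalues of $\varrho$ after the $K$ largest have sum at most $CK^{1-1/\alpha}$. Truncate the purification of $\omega$ at the cut from Proposition~\ref{Pro:Local}, with $K=\lfloor\exp(m^{1/9})\rfloor$, and normalize. This gives a state of purification rank at most $K$ within distance $CK^{(1-1/\alpha)/2}$ of $\omega$. For large $m$, that distance is smaller than $m^{-C_1}$, a contradiction.
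\end{proof}

\begin{thebibliography}{99}

\bibitem{CKB} C.-F. Chen, K. Kato, F. G. S. L. Brand\~ao, \emph{Matrix product density operators: when do they have a local parent Hamiltonian?}, arXiv:2010.14682.

\bibitem{DCCWP} G. De las Cuevas, T. S. Cubitt, J. I. Cirac, M. M. Wolf, D. P\'erez-Garc\'ia, \emph{Fundamental limitations in the purifications of tensor networks}, J. Math. Phys. {\bf 57}, 071902 (2016).

\bibitem{DKN} G. De las Cuevas, A. Klingler, T. Netzer, \emph{Approximate tensor decompositions: disappearance of many separations}, arXiv:2004.10219.

\bibitem{DSPC} G. De las Cuevas, N. Schuch, D. P\'erez-Garc\'ia, J. I. Cirac, \emph{Purifications of multipartite states: limitations and constructive methods}, New J. Phys. {\bf 15}, 123021 (2013).

\bibitem{Dob} R. L. Dobrushin, \emph{Estimates of semi-invariants for the Ising model at low temperatures}, Amer. Math. Soc. Transl. Ser. 2 {\bf 177}, 59--81 (1996).

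\bibitem{FLW} M. Fanizza, J. Lumbreras, A. Winter, \emph{Quantum theory in finite dimension cannot explain every general process with finite memory}, Comm. Math. Phys. {\bf 405} (2024), arXiv:2209.11225.

\bibitem{FNW} M. Fannes, B. Nachtergaele, R. F. Werner, \emph{Finitely correlated states on quantum spin chains}, Comm. Math. Phys. {\bf 144}, 443--490 (1992).

\bibitem{FS} C. Frougny, J. Sakarovitch, \emph{Synchronized rational relations of finite and infinite words}, Theoret. Comput. Sci. {\bf 108}, 45--82 (1993).

\bibitem{Gri} D. Grigoriev, \emph{Complexity of Positivstellensatz proofs for the knapsack}, Comput. Complexity {\bf 10}, 139--154 (2001).

\bibitem{GB} L. Gurvits, H. Barnum, \emph{Largest separable balls around the maximally mixed bipartite quantum state}, Phys. Rev. A {\bf 66}, 062311 (2002).

\bibitem{Heller} A. Heller, \emph{On stochastic processes derived from Markov chains}, Ann. Math. Statist. {\bf 36}, 1286--1291 (1965).

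\bibitem{KSV} A. Yu. Kitaev, A. H. Shen, M. N. Vyalyi, \emph{Classical and Quantum Computation}, Amer. Math. Soc., Providence, 2002.

\bibitem{LRS} J. R. Lee, P. Raghavendra, D. Steurer, \emph{Lower bounds on the size of semidefinite programming relaxations}, Proc. 47th ACM STOC, 567--576 (2015), arXiv:1411.6317.

\bibitem{LPWY} T. Lee, A. Prakash, R. de Wolf, H. Yuen, \emph{On the sum-of-squares degree of symmetric quadratic functions}, Proc. 31st Computational Complexity Conference (2016), arXiv:1601.02311.

\bibitem{MW} A. Monr\`as, A. Winter, \emph{Quantum learning of classical stochastic processes: the completely positive realization problem}, J. Math. Phys. {\bf 57}, 015219 (2016).

\bibitem{Prodan} E. Prodan, \emph{Operator product states on tensor powers of $C^\ast$-algebras}, arXiv:2108.13932.

\bibitem{Vid} M. Vidyasagar, \emph{The complete realization problem for hidden Markov models: a survey and some new results}, Math. Control Signals Systems {\bf 23}, 1--65 (2011).

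\bibitem{Viennot} G. X. Viennot, \emph{Heaps of pieces, I: basic definitions and combinatorial lemmas}, Lecture Notes in Math. {\bf 1234}, 321--350 (1986).

\end{thebibliography}

\end{document}
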